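\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,left=3.5cm,right=3.5cm,top=3cm,bottom=4cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\def\Cr{\operatorname{cr}}

\title{On the Crossing Number of Cones of Simple Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adding a new vertex adjacent to all vertices of a non-planar graph $G$ always increases the crossing number.
Alfaro, Arroyo, Der\v{n}\'ar, and Mohar [SIAM J.\ Discrete Math.\ 2018] asked how small this increase can be if $G$ has crossing number $k$.
They showed that the answer is $\Theta(\sqrt{k})$ for multigraphs.
For simple graphs, they had only the same lower bound and conjectured that the answer is $(\sqrt2+o(1))k^{3/4}$.

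In this paper, we determine the order of growth for simple graphs and confirm the conjectured exponent: the smallest increase lies between $\frac12k^{3/4}$ and $(\sqrt2+o(1))k^{3/4}$ for large $k$.
More generally, it is $\Theta(k^{3/4}/\sqrt{\mu}+\sqrt{k})$ for graphs with edge multiplicities at most $\mu$.
We also obtain the conjectured constant $\sqrt2$ for graphs of maximum degree at most $(64k)^{1/4}$.
For general simple graphs, the constant remains open.
Our main tool is a redrawing along the star at the new vertex, which resembles the central star of Balko et al.\ [GD 2024].
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and loopless, and they may have parallel edges unless we call them \emph{simple}.
A \emph{drawing} of a graph places its vertices at distinct points of the plane, or equivalently of the sphere, and represents each edge by a simple arc between its ends that avoids all other vertices.
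Two edges may share only finitely many interior points, each of them a proper \emph{crossing} of exactly these two edges.
The \emph{crossing number} $\Cr(G)$ is the least number of crossings in a drawing of $G$, and a drawing attaining it is \emph{optimal}.
We refer to Schaefer's book~\cite{Schaefer} for background.

Two conjectures about complete graphs have guided much of the work on crossing numbers.
The Harary--Hill conjecture gives a formula for $\Cr(K_n)$ that is asymptotic to $n^4/64$.
A proof of it appeared in 2026~\cite{OpenAI}; see also the expositions~\cite{Balko,Salazar}.
Albertson's conjecture~\cite{ACF} says that $K_n$ has the smallest crossing number among graphs with chromatic number $n$.

The operation that turns $K_n$ into $K_{n+1}$ makes sense for every graph.
The \emph{cone} $CG$ of $G$ is obtained by adding a new vertex, the \emph{apex}, and joining it by a single edge to each vertex of $G$.
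This raises the chromatic number by one, and Richter asked whether $\Cr(G)\geq\Cr(K_n)$ implies $\Cr(CG)\geq \Cr(K_{n+1})$.
Alfaro, Arroyo, Der\v{n}\'ar, and Mohar~\cite{AADM} found a counterexample for $n=6$ and posed the problem of determining how small $\Cr(CG)$ can be if $\Cr(G)\geq k$.

To state their results, let $\varphi_\mu(k)$ be the minimum of $\Cr(CG)-k$ over all graphs $G$ with $\Cr(G)\geq k$ in which any two vertices are joined by at most $\mu$ edges.
Thus, $\varphi_1$ refers to simple graphs and $\varphi_\infty$ to all graphs.
Alfaro et al.~\cite{AADM} proved
\begin{equation}
\label{eq-AADM}
\varphi_\mu(k)\geq\varphi_\infty(k)\geq\sqrt{k/2}
\end{equation}
and showed that $\varphi_\infty(k)=\Theta(\sqrt k)$.
Their extremal graphs have edges of large multiplicity.
For simple graphs, they determined $\varphi_1(k)$ for $k\leq5$ and conjectured that complete graphs are asymptotically extremal, that is,
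\begin{equation}
\label{eq-conjecture}
\varphi_1(k)=(\sqrt2+o(1))\,k^{3/4}.
\end{equation}
To our knowledge, no lower bound on $\varphi_1(k)$ of order larger than $\sqrt k$ has been known.

Our setting resembles a construction that Balko, Hlin\v{e}n\'y, Masa\v{r}\'ik, Orthaber, Vogtenhuber, and Wagner~\cite{BHMOVW} used in their hardness reductions for the edge crossing number and the uncrossed number.
They attach a \emph{central star} to a graph.
The star forces all vertices onto one face of the uncrossed part of the graph.
Conversely, any remaining edges can be drawn in this face, where they cross only one another and the star.
The edges at the apex of a cone form exactly such a star.
We delete it and use the vacated face to hold a mirror image of a part of the drawing, paying for this in proportion to the number of crossings that the star had.

\subsection{Our Results}

First, we determine the order of growth of $\varphi_1$.

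\begin{theorem}
\label{thm-simple}
For every integer $k\geq151$, it holds that
\[
\tfrac12\,k^{3/4}\leq\varphi_1(k)\leq\sqrt2\,k^{3/4}+O(k^{9/16}).
\]
\end{theorem}

The contribution here is the lower bound, which proves~\eqref{eq-conjecture} up to a factor of $2\sqrt2$.
The upper bound comes from disjoint unions of complete graphs, as in~\cite{AADM}.
We include a proof of it that does not depend on the exact value of $\Cr(K_n)$.

Second, we describe the whole transition between simple graphs and multigraphs.

\begin{theorem}
\label{thm-multiplicity}
For all positive integers $k$ and $\mu$, it holds that
\[
\varphi_\mu(k)=\Theta\left(\frac{k^{3/4}}{\sqrt\mu}+\sqrt k\right),
\]
where the implied constants are absolute.
\end{theorem}

In particular, an increase of order $\sqrt k$ is possible only with edges of multiplicity $\Omega(\sqrt k)$.
Both lower bounds are derived from the inequality
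\begin{equation}
\label{eq-density}
\Cr(CG)\geq\left(1+\frac1{\rho(G)}\right)\Cr(G),
\end{equation}
which we prove for every graph $G$ with at least one edge.
Here, the \emph{density} $\rho(G)$ is the maximum of $|E(G[U])|/|U|$ over all non-empty sets $U\subseteq V(G)$.

Third, if the density is replaced by the maximum degree, the same method gives an asymptotically tight inequality.

\begin{theorem}
\label{thm-degree}
For every real number $\Delta\geq4$, every graph $G$ of maximum degree at most $\Delta$ satisfies
\[
\Cr(CG)\geq\left(1+\frac4\Delta-\frac{12}{\Delta^2}\right)\Cr(G).
\]
\end{theorem}

The constant $4$ is best possible, since $\Cr(K_{n+1})\leq(1+4/n+O(n^{-2}))\Cr(K_n)$ by Lemma~\ref{lem-cliques} below.
Taking $\Delta=(1+o(1))(64k)^{1/4}$, we obtain the constant from~\eqref{eq-conjecture}.

\begin{corollary}
\label{cor-degree}
As $k\to\infty$, every graph $G$ with $\Cr(G)=k$ and maximum degree at most $(1+o(1))(64k)^{1/4}$ satisfies
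$\Cr(CG)\geq k+(\sqrt2-o(1))k^{3/4}$.
\end{corollary}

\section{Preliminaries}
\label{sec-prelim}

We use the standard fact that two edges with a common end never cross in an optimal drawing.
Hence, every crossing of such a drawing involves two edges with four distinct ends.

Let $G$ be a graph and fix an optimal drawing $D$ of $CG$ on the sphere, with apex $a$.
The \emph{depth} $d(v)$ of a vertex $v\in V(G)$ is the number of crossings on the edge $av$.
All these crossings are with edges of $G$.
Let $s=\sum_{v\in V(G)}d(v)$ and let $x$ be the number of crossings of $D$ between two edges of $G$.
Then $x\geq\Cr(G)$ and
\begin{equation}
\label{eq-increase}
\Cr(CG)-\Cr(G)=(x-\Cr(G))+s.
\end{equation}

A \emph{placement} is an arbitrary map $\sigma\colon V(G)\cup E(G)\to\{1,2\}$.
A crossing of $D$ between edges $e,f\in E(G)$ is \emph{kept} by $\sigma$ if $\sigma(e)=\sigma(f)$.
A pair $(v,e)$, where $v$ is an end of $e\in E(G)$, is \emph{split} by $\sigma$ if $\sigma(v)\neq\sigma(e)$.

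The following lemma is our main tool.
The proof of~\eqref{eq-AADM} in~\cite{AADM} deletes the edges that cross the central star and distributes the remaining edges between two pages of a book.
The lemma extends this step: it allows vertices to move as well, and it deletes nothing.

\begin{lemma}
\label{lem-twoDiscs}
If a placement $\sigma$ keeps $x_\sigma$ crossings, then
\[
\Cr(G)\leq x_\sigma+\sum_{(v,e)\text{ split by }\sigma}d(v).
\]
\end{lemma}

\begin{proof}
Remove from the sphere a small open disc around $a$ that meets $D$ only in initial segments of the edges at $a$.
What remains is a closed disc $\Omega$.
It contains the drawing of $G$ and, for each $v\in V(G)$, an arc $\alpha_v$ from $v$ to the boundary of $\Omega$, namely the rest of the edge $av$.
The arcs $\alpha_v$ are pairwise disjoint.

Take two copies $\Omega_1$ and $\Omega_2$ of $\Omega$ and identify the corresponding points of their boundaries.
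The result is a sphere.
Each vertex $v$ has two copies $v_1\in\Omega_1$ and $v_2\in\Omega_2$, and the two copies of $\alpha_v$ together form an arc $\beta_v$ from $v_1$ to $v_2$.
The arcs $\beta_v$ are again pairwise disjoint.

We draw $G$ on this sphere.
Each vertex $v$ is put at the point $v_{\sigma(v)}$, and we call the other copy of $v$ its \emph{shadow}.
For each edge $e$, we draw its copy in $\Omega_{\sigma(e)}$ and call it the \emph{main part} of $e$.
The crossings between main parts correspond precisely to the kept crossings.

If $(v,e)$ is not split, then the main part of $e$ already ends at $v_{\sigma(v)}$.
If $(v,e)$ is split, then the main part ends at the shadow of $v$, and we extend it to $v_{\sigma(v)}$ by a \emph{strand} running closely along $\beta_v$.
For a fixed $v$, all strands can be drawn side by side without creating crossings near $v_1$ or $v_2$.
Indeed, every main part that ends at the shadow is extended.
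We can thus lead these parts into parallel strands in the order in which they appear around the shadow, starting from $\beta_v$.
At $v_{\sigma(v)}$, all strands arrive within the angle that contains $\beta_v$.

Strands along different arcs $\beta_v$ are disjoint, so it remains to count the crossings between strands and main parts.
Consider a crossing of $\alpha_v$ with an edge $f$ of $G$.
The main part of $f$ lies in exactly one of $\Omega_1$ and $\Omega_2$, so this crossing yields exactly one crossing of $\beta_v$ with a main part.
Every crossing of $\beta_v$ with a main part arises in this way.
Hence, each strand along $\beta_v$ has $d(v)$ crossings, and the bound follows.
\end{proof}

We apply the lemma to random placements.
Random vertex partitions were used in a similar spirit for the biplanar crossing number by Czabarka, S\'ykora, Sz\'ekely, and Vr\v{t}o~\cite{CSSV}.
For the following lemma, it is essential that each edge follows its deeper end, so that we pay only for the smaller of the two depths.

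\begin{lemma}
\label{lem-density}
Every graph $G$ with at least one edge satisfies~\eqref{eq-density}.
\end{lemma}

\begin{proof}
We may assume that $\Cr(G)>0$.
Then $G$ contains a cycle, and so $\rho(G)\geq1$.

Order the vertices of $G$ by non-decreasing depth, breaking ties arbitrarily.
Choose the values $\sigma(v)\in\{1,2\}$ uniformly and independently at random.
If $e$ is an edge with ends $u$ and $v$, where $u$ precedes $v$, set $\sigma(e)=\sigma(v)$.
Two crossing edges have no common end, so each crossing is kept with probability $1/2$.
The pair $(v,e)$ is never split, and the pair $(u,e)$ is split with probability $1/2$.
Taking expectations in Lemma~\ref{lem-twoDiscs}, we get
\[
2\Cr(G)\leq x+\sum_{uv\in E(G)}\min\{d(u),d(v)\},
\]
where parallel edges are counted separately.

For a positive integer $t$, let $V_t$ be the set of vertices of depth at least $t$.
Then
\[
\sum_{uv\in E(G)}\min\{d(u),d(v)\}=\sum_{t\geq1}|E(G[V_t])|\leq\rho(G)\sum_{t\geq1}|V_t|=\rho(G)\,s.
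\]
Using $x\geq\Cr(G)$, $\rho(G)\geq1$, and~\eqref{eq-increase}, we conclude that
\[
\Cr(G)\leq(x-\Cr(G))+\rho(G)\,s\leq\rho(G)\bigl(\Cr(CG)-\Cr(G)\bigr).\qedhere
\]
\end{proof}

To bound the density, we use Ackerman's version of the crossing lemma.

\begin{theorem}[\cite{Ackerman}]
\label{thm-Ackerman}
Every simple graph with $n$ vertices and $m\geq6.95n$ edges has crossing number at least $m^3/(29n^2)$.
\end{theorem}

It implies that every simple graph $G$ satisfies
\begin{equation}
\label{eq-densityBound}
\rho(G)\leq\max\{7,\;2\Cr(G)^{1/4}\}.
\end{equation}
To see this, let $\rho=\rho(G)\geq7$ and take a subgraph with $n$ vertices and $\rho n$ edges.
As this subgraph is simple, we have $n\geq2\rho$.
Therefore, $\Cr(G)\geq\rho^3n/29\geq2\rho^4/29\geq\rho^4/16$.

For the upper bounds, write $c_n=\Cr(K_n)$.
For $n\geq5$, we have
\begin{equation}
\label{eq-cn}
\frac15\binom n4\leq c_n\leq\frac{n^4}{64}.
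\end{equation}
The first inequality holds because every copy of $K_5$ contains a crossing and every crossing of an optimal drawing lies in $n-4$ such copies.
The second one follows from the classical drawings of $K_n$~\cite{BK}.
In particular, $c_5=1$, and there is an absolute constant $\delta>0$ such that $c_n\geq\delta c_{n+1}$ for all $n\geq5$.

Let $K_n^\nu$ be the graph obtained from $K_n$ by replacing each edge with $\nu$ parallel edges.
The next lemma uses the standard technique of duplicating a vertex.

\begin{lemma}
\label{lem-cliques}
For all integers $n\geq5$ and $\nu\geq1$, we have $\Cr(K_n^\nu)\geq\nu^2c_n$ and
\[
\Cr(CK_n^\nu)\leq\nu^2c_n+\nu\left(\frac{4c_n}n+n^2\right).
\]
\end{lemma}

\begin{proof}
In an optimal drawing of $K_n^\nu$, choose one edge from each class of parallel edges uniformly and independently at random.
This leaves a drawing of $K_n$, and each crossing survives with probability $\nu^{-2}$.
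The first inequality follows.

An optimal drawing of $K_n$ has a vertex $v$ whose edges have at most $4c_n/n$ crossings in total.
Place the apex next to $v$, join it to $v$ without crossings, and join it to every other vertex $u$ by an arc following the edge $vu$.
The new edges can be drawn so that they do not cross one another and each of them crosses fewer than $n$ edges near $v$.
They thus have at most $4c_n/n+n^2$ crossings.
Replacing each edge of $K_n$ with $\nu$ closely drawn copies multiplies the number of old crossings by $\nu^2$ and the number of new crossings by $\nu$.
\end{proof}

By~\eqref{eq-cn}, we have $n\geq(64c_n)^{1/4}$ and $n^2=O(\sqrt{c_n})$.
Lemma~\ref{lem-cliques} thus gives, for all $\nu\leq\mu$ and $n\geq5$,
\begin{equation}
\label{eq-cliques}
\varphi_\mu(\nu^2c_n)\leq\nu\left(\frac{4c_n}n+n^2\right)\leq\nu\left(\sqrt2\,c_n^{3/4}+O(\sqrt{c_n})\right).
\end{equation}
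Finally, the crossing number is additive over disjoint unions, and the cone of a disjoint union of two graphs consists of two cones that share only the apex.
Consequently,
\begin{equation}
\label{eq-subadditive}
\varphi_\mu(k+k')\leq\varphi_\mu(k)+\varphi_\mu(k')\qquad\text{and}\qquad\varphi_\mu(0)=0.
\end{equation}

\section{Proof of Theorem~\ref{thm-simple}}

In this section, we show that
\[
\tfrac12\,k^{3/4}\leq\varphi_1(k)\leq\sqrt2\,k^{3/4}+O(k^{9/16})
\]
for every $k\geq151$.

We begin with the upper bound.
For any $k\geq1$, let $n\geq5$ be the largest integer with $c_n\leq k$ and set $k'=k-c_n$.
By~\eqref{eq-cliques} and~\eqref{eq-subadditive},
\begin{equation}
\label{eq-recursion}
\varphi_1(k)\leq\sqrt2\,k^{3/4}+O(\sqrt k)+\varphi_1(k').
\end{equation}
Since $c_n\geq\delta c_{n+1}>\delta k$, we have $k'\leq(1-\delta)k$.
Iterating~\eqref{eq-recursion} and summing a geometric series, we obtain $\varphi_1(k)=O(k^{3/4})$ for all $k\geq1$.
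Moreover, $k'<c_{n+1}-c_n=O(k^{3/4})$ by Lemma~\ref{lem-cliques} with $\nu=1$.
Hence, $\varphi_1(k')=O(k^{9/16})$, and~\eqref{eq-recursion} gives the upper bound.

For the lower bound, let $G$ be a simple graph with $\ell=\Cr(G)\geq k\geq151$.
Then $2\ell^{1/4}\geq7$, so $\rho(G)\leq2\ell^{1/4}$ by~\eqref{eq-densityBound}.
Lemma~\ref{lem-density} now yields
\[
\Cr(CG)\geq\ell+\frac\ell{\rho(G)}\geq\ell+\tfrac12\,\ell^{3/4}\geq k+\tfrac12\,k^{3/4},
\]
as required.\hfill$\qed$

\section{Proof of Theorem~\ref{thm-multiplicity}}

In this section, we show that $\varphi_\mu(k)=\Theta(k^{3/4}/\sqrt\mu+\sqrt k)$ for all positive integers $k$ and $\mu$.

For the upper bound, set $\nu=\min\{\mu,\lfloor\sqrt k\rfloor\}$ and let $n\geq5$ be the largest integer with $\nu^2c_n\leq k$.
It exists because $c_5=1$.
By~\eqref{eq-cliques},
\[
\varphi_\mu(\nu^2c_n)=O\bigl(\nu\,(k/\nu^2)^{3/4}\bigr)=O\left(\frac{k^{3/4}}{\sqrt\nu}\right)=O\left(\frac{k^{3/4}}{\sqrt\mu}+\sqrt k\right).
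\]
As in the previous section, the remainder $k-\nu^2c_n$ is at most $(1-\delta)k$.
We repeat the construction with the remainder in place of $k$ until it reaches zero.
By~\eqref{eq-subadditive}, the resulting bounds add up, and they are dominated by two geometric series.
This proves the upper bound.

We turn to the lower bound.
If $\mu>\sqrt k$, then $k^{3/4}/\sqrt\mu<\sqrt k$ and we are done by~\eqref{eq-AADM}.
So assume that $\mu\leq\sqrt k$.
Then $\sqrt k\leq k^{3/4}/\sqrt\mu$, and it suffices to prove $\varphi_\mu(k)\geq k^{3/4}/(9\sqrt\mu)$.

Let $G$ be a graph with edge multiplicities at most $\mu$ and with $\ell=\Cr(G)\geq k$, and fix an optimal drawing of $G$.
Independently for each class of parallel edges, color its edges by a uniformly random injection into $\{1,\dots,\mu\}$.
The edges of color $i$ form a simple spanning subgraph $G_i$.
Two crossing edges lie in different classes, so they get the same color with probability $1/\mu$.
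Therefore, some coloring satisfies $\sum_{i=1}^\mu\Cr(G_i)\leq\ell/\mu$.
By~\eqref{eq-densityBound} and the concavity of the fourth root, we get
\[
\rho(G)\leq\sum_{i=1}^\mu\rho(G_i)\leq7\mu+2\sum_{i=1}^\mu\Cr(G_i)^{1/4}\leq7\mu+2\mu\left(\frac\ell{\mu^2}\right)^{1/4}\leq9\sqrt\mu\,\ell^{1/4},
\]
where the last step uses $\mu\leq\sqrt\ell$.
By Lemma~\ref{lem-density},
\[
\Cr(CG)\geq\ell+\frac{\ell^{3/4}}{9\sqrt\mu}\geq k+\frac{k^{3/4}}{9\sqrt\mu},
\]
which completes the proof.\hfill$\qed$

\section{Proof of Theorem~\ref{thm-degree}}

Here, we show that every graph $G$ of maximum degree at most $\Delta$, where $\Delta\geq4$, satisfies
\[
\Cr(CG)-\Cr(G)\geq\frac4\Delta\left(1-\frac3\Delta\right)\Cr(G).
\]
We use the notation of Section~\ref{sec-prelim} with a different random placement, in which only a few vertices move and each of them takes all of its edges along.

Let $p=2/\Delta$.
Independently for each vertex $v$, set $\sigma(v)=2$ with probability $p$ and $\sigma(v)=1$ otherwise.
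For an edge $e$, set $\sigma(e)=2$ if at least one end of $e$ has value $2$, and $\sigma(e)=1$ otherwise.
Then $\sigma(e)=1$ with probability $(1-p)^2$ and $\sigma(e)=2$ with probability $p(2-p)$.
The values of two crossing edges are independent, so each crossing fails to be kept with probability
\[
q=2p(2-p)(1-p)^2.
\]
For an edge $e$ with ends $u$ and $v$, the pair $(v,e)$ is split if and only if $\sigma(v)=1$ and $\sigma(u)=2$.
This happens with probability $p(1-p)$.
Each vertex belongs to at most $\Delta$ pairs, so taking expectations in Lemma~\ref{lem-twoDiscs} gives
\[
\Cr(G)\leq(1-q)\,x+p(1-p)\Delta\,s.
\]
Since $\Delta\geq4$, we have $p(1-p)\Delta=2(1-p)\geq1$.
Together with $x\geq\Cr(G)$ and~\eqref{eq-increase}, this implies
\[
q\Cr(G)\leq qx\leq(x-\Cr(G))+p(1-p)\Delta\,s\leq p(1-p)\Delta\,\bigl(\Cr(CG)-\Cr(G)\bigr).
\]
It remains to observe that
\[
\frac q{p(1-p)\Delta}=\frac{2(2-p)(1-p)}\Delta=\frac4\Delta\left(1-\frac1\Delta\right)\left(1-\frac2\Delta\right)\geq\frac4\Delta\left(1-\frac3\Delta\right),
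\]
which finishes the proof.\hfill$\qed$

\section{Conclusions and Open Problems}

We determined, up to a constant factor and for every bound on the edge multiplicities, how little the crossing number can grow when we pass to the cone.
For simple graphs, the order is $k^{3/4}$, as conjectured by Alfaro et al.~\cite{AADM}.
We did not determine the leading constant in~\eqref{eq-conjecture}.

\begin{question}
Can the constant $1/2$ in Theorem~\ref{thm-simple} be replaced by $\sqrt2-o(1)$?
\end{question}

By the first inequality in~\eqref{eq-cliques}, a positive answer would imply $\Cr(K_n)\geq(1-o(1))n^4/64$.
A proof must therefore use or reprove the asymptotic form of the Harary--Hill conjecture, which none of our arguments needs.
Our results also restrict possible counterexamples.
Suppose that $\varepsilon>0$ is fixed, $k$ is large, and $G$ is a simple graph with $\Cr(G)=k$ and $\Cr(CG)\leq k+(\sqrt2-\varepsilon)k^{3/4}$.
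By Corollary~\ref{cor-degree}, the graph $G$ has a vertex of degree larger than $(64k)^{1/4}$.
By Lemma~\ref{lem-density}, it has a subgraph of average degree at least $\sqrt2\,k^{1/4}$, and Theorem~\ref{thm-Ackerman} shows that this subgraph has only $O(k^{1/4})$ vertices.

Lastly, complete graphs show that the term $1/\rho(G)$ in~\eqref{eq-density} cannot be replaced by $c/\rho(G)$ for any constant $c>2$.

\begin{question}
What is the supremum of all $c$ such that $\Cr(CG)\geq(1+c/\rho(G))\Cr(G)$ for all graphs $G$ of sufficiently large density?
\end{question}

\end{document}
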